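\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{deff}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{rem}{Remark}

\newcommand{\md}{\mathrm{d}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\supp}{\operatorname{supp}}

\title[Killing Lie algebroids by fiber integration]
{Killing Lie algebroids, proper groupoids,\\ and fiber integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gauging a sigma model along a Lie algebroid calls for a metric on the base and a connection on the algebroid which satisfy a generalized Killing equation. Kotov and Strobl proved that such a pair exists whenever the algebroid integrates to a proper Lie groupoid. Their proof rests on the 2-metrics of del Hoyo and Fernandes and on O'Neill's formulas for Riemannian submersions.

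We give a short, self-contained proof of this theorem. The inverse metric and the connection are written down as two integrals over the source fibers, and the Killing equation follows by differentiating under the integral sign.

\vskip 2mm\noindent
Keywords: Killing Lie algebroids, proper Lie groupoids, Haar systems, Riemannian foliations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lie algebroid $A\to M$ moves the points of its base by means of the anchor $\rho\colon A\to TM$, much as a Lie algebra does through an action. In general it has no distinguished constant sections, so the invariance of a metric $g$ on $M$ has to be formulated with the help of a connection $\nabla$ on $A$. The condition singled out by gauge theory \cite{KS16} is
\begin{equation}\label{Killing}
(\cL_{\rho(a)}g)(X,X)=2\,g\big(\rho(\nabla_Xa),X\big)
\end{equation}
for all $a\in\Gamma(A)$ and $X\in\Gamma(TM)$. Kotov and Strobl \cite{KS19} call such a triple $(A,\nabla,g)$ a Killing Lie algebroid. They show that its leaves form a singular Riemannian foliation and, in their Theorem~1, that the Lie algebroid of every proper Lie groupoid carries such a structure.

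The aim of this note is a simpler proof of that theorem. The original argument has two stages. The first is the result of del Hoyo and Fernandes \cite[Theorem~1]{dHF18} that a Hausdorff proper Lie groupoid $\cG$ has a 2-metric. For this, one puts a metric on a fiber product of copies of $\cG$, averages its dual with respect to a quasi-action, and passes to a quotient, cf.~the summary in \cite[Sec.~3.1]{dHF19}. What is needed from this stage is a metric on $\cG$ for which source and target are both Riemannian submersions. In the second stage, $\nabla$ is extracted from the Levi-Civita connection of that metric by orthogonal decompositions and O'Neill's formulas \cite{ON66}.

We use neither stage. The formulas for $g$ and $\nabla$ are suggested by the case of a compact group action, which we look at in {\bf Sec.~\ref{sec:motivation}}. The only tool is integration over source fibers, recalled in {\bf Sec.~\ref{sec:integration}}. The proof itself, in {\bf Sec.~\ref{sec:Killing}}, consists of the two definitions \eqref{metric} and \eqref{connection} and two applications of the Leibniz rule. For completeness, the standard cut-off function that makes the integrals finite is constructed in {\bf App.~A}.

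Several ingredients come from earlier work. Averaging on proper groupoids with a Haar system and a cut-off function is classical, cf.~\cite{Tu99,Cr03}; it is applied to projectable vector fields in \cite{CMS20}. The idea that one should average the \emph{dual} of a metric is taken from del Hoyo and Fernandes \cite{dHF18}, and Eq.~\eqref{metric} is a variant of their cotangent average. Brackets of lifted vector fields with invariant ones, evaluated at the units, are a known source of connection-like operators on $A$, cf.~\cite{CSS15}. What we add is that a weighted integral of these brackets over the whole fiber, Eq.~\eqref{connection}, is a connection which solves Eq.~\eqref{Killing} for the averaged metric.

Two further papers are close to our subject. Nahari and Strobl \cite[Sec.~3]{NS22} express Eq.~\eqref{Killing} as a condition on the inverse metric and on the module of vector fields generated by the anchor, and they recover a connection from that condition; for examples coming from groupoids they refer to \cite{dHF18}. Pflaum, Posthuma, and Tang \cite{PPT14} construct transversally invariant metrics on the base of a proper groupoid. For singular foliations, however, transversal invariance is in general weaker than Eq.~\eqref{Killing}, cf.~\cite[Sec.~5]{KS19}.

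\section{Motivation via compact group actions}\label{sec:motivation}

Let a compact Lie group $H$ act on $M$ from the right by diffeomorphisms $r_h$, and let $X_1,\dots,X_m$ be vector fields spanning $TM$ at every point. Then
\[
\int_H\ \sum_i\,(r_h)_*X_i\otimes(r_h)_*X_i\ \md h
\]
is the inverse of an invariant metric. Consider this formula on the action groupoid $M\times H$, with target $t(y,h)=y$ and source $s(y,h)=yh$. Each $X_i$ is lifted along $t$ to $Y_i=(X_i,0)$ and projected by $\md s$, and the squares are integrated over the $s$-fibers. The result is infinitesimally invariant because the $Y_i$ commute with the left-invariant vector fields of $H$.

On a general groupoid one can still lift along $t$, but the lifts need not commute with the left-invariant vector fields. The commutators are tangent to the $t$-fibers, though, and may therefore be regarded as taking values in $A$. They will supply the right-hand side of Eq.~\eqref{Killing}.

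\section{Fiber integration on proper Lie groupoids}\label{sec:integration}

In this section we fix notation and recall a standard fact. Manifolds, including the space of arrows of a groupoid, are Hausdorff and second countable, as in the theorem of \cite{dHF18} on which \cite{KS19} relies. Let $\cG\rightrightarrows M$ be a Lie groupoid with source $s$ and target $t$, the product $k\gamma$ being defined when $s(k)=t(\gamma)$. It is \emph{proper} if $(s,t)\colon\cG\to M\times M$ is a proper map.

The Lie algebroid of $\cG$ is $A=\Ker\md t|_M$, with anchor $\rho=\md s|_A$. Left translation by $k^{-1}$ identifies $\Ker\md_kt$ with $A_{s(k)}$, which defines the Maurer--Cartan isomorphism $\theta\colon\Ker\md t\to s^*A$. For $a\in\Gamma(A)$ we denote by $\tilde a\in\Gamma(\Ker \md t)$ the corresponding left-invariant vector field. By these definitions, and since left translations preserve $s$,
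\begin{equation}\label{MC}
\theta(\tilde a)=a\circ s\,,\qquad
\widetilde{fa}=(s^*f)\,\tilde a\,,\qquad
\rho\circ\theta=\md s|_{\Ker\md t}\,,
\end{equation}
where $f\in C^\infty(M)$. In particular, $\tilde a$ is $s$-related to $\rho(a)$ and $t$-related to zero.

Every proper Lie groupoid has a \emph{cut-off function}, cf.~\cite{Tu99,Cr03} or App.~A. By this we mean a smooth function $c\geq0$ on $M$ such that
\begin{enumerate}
\item[(i)] $c$ does not vanish identically on any orbit $t(s^{-1}(x))$;
\item[(ii)] $s^{-1}(K)\cap t^{-1}(\supp c)$ is compact for every compact $K\subset M$.
\end{enumerate}
If $M$ is compact, $c=1$ will do.

\begin{lemma}\label{lemma:integral}
Let $\cG$ be proper. There are non-zero, compactly supported positive measures $\mu_x$ on the fibers $s^{-1}(x)$ such that, for every $F\in C^\infty(\cG)$, the function $I(F)\colon x\mapsto\int F\,\md\mu_x$ is smooth and
\begin{equation}\label{commute}
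\rho(a)\,I(F)=I(\tilde aF)\qquad\text{for all }a\in\Gamma(A)\,.
\end{equation}
\end{lemma}

{\bf Proof.} Choose a fiber metric on $\Ker\md s|_M$ and extend it to $\Ker\md s$ by right translations. The $s$-fibers become Riemannian manifolds, and the right translations $k\mapsto k\gamma$ become isometries between them. Let $\mu_x$ be the Riemannian measure of $s^{-1}(x)$ multiplied by $c\circ t$. It is non-zero by (i). By (ii) it has compact support, and $I(F)$ is smooth, being the fiber integral of a smooth density on whose support the submersion $s$ is proper.

Right translations preserve $t$, and hence the measures. Thus
\[
I(F)\big(s(\gamma)\big)=\int_{s^{-1}(x)}F(k\gamma)\,\md\mu_x(k)
\qquad\text{for all }\gamma\in t^{-1}(x)\,.
\]
Differentiating with respect to $\gamma$ at the unit $1_x$, in the direction $a(x)$, gives Eq.~\eqref{commute}. $\square$

Along $s^{-1}(x)$, a section $\sigma$ of $s^*A$ takes its values in the single vector space $A_x$. The same integral therefore defines a section $I(\sigma)$ of $A$, which is smooth, as one sees in a local frame. Functions and sections pulled back by $s$ are constant on the fibers and can be taken out of $I$.

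\section{Killing Lie algebroids from proper Lie groupoids}\label{sec:Killing}

\begin{deff}[\cite{KS19}]
Let $A$ be a Lie algebroid over a Riemannian manifold $(M,g)$. Given a connection $\nabla$ on $A$, put ${}^\tau\nabla_aX=[\rho(a),X]+\rho(\nabla_Xa)$. The triple $(A,\nabla,g)$ is a \emph{Killing Lie algebroid} if ${}^\tau\nabla g=0$.
\end{deff}

By polarization, this means that for all $a\in\Gamma(A)$ and $X\in\Gamma(TM)$
\begin{equation}\label{Killing2}
\rho(a)\big(g(X,X)\big)=2\,g\big([\rho(a),X]+\rho(\nabla_Xa),\,X\big)\,,
\end{equation}
which is Eq.~\eqref{Killing} with the Lie derivative written out.

\begin{theorem}[Kotov--Strobl]\label{thm:main}
Let $A\to M$ be the Lie algebroid of a proper Lie groupoid $\cG$. Then there are a Riemannian metric $g$ on $M$ and a connection $\nabla$ on $A$ such that $(A,\nabla,g)$ is a Killing Lie algebroid.
\end{theorem}

{\bf Proof.} Choose $t$-projectable vector fields $Y_1,\dots,Y_N$ on $\cG$ which span $T\cG$ at every point. They exist because every vector bundle over a manifold is spanned by finitely many sections: take such sections of $\Ker\md t$, together with lifts along the submersion $t$ of such sections of $TM$. For $\alpha\in\Omega^1(M)$ put
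\[
\alpha_i:=\langle s^*\alpha,Y_i\rangle\in C^\infty(\cG)\,,
\qquad\text{so that}\qquad (f\alpha)_i=(s^*f)\,\alpha_i\,.
\]

\emph{The metric.} The formula
\begin{equation}\label{metric}
g^*(\alpha,\beta):=I\Big(\sum_i\alpha_i\,\beta_i\Big)
\end{equation}
is symmetric and $C^\infty(M)$-bilinear. If $\alpha(x)\neq0$, then $s^*\alpha$ vanishes at no point of $s^{-1}(x)$, since $s$ is a submersion, and so $\sum_i\alpha_i^2>0$ on this fiber. Hence $g^*$ is positive definite, i.e.~it is the inverse of a Riemannian metric $g$ on $M$.

\emph{The connection.} Let $a\in\Gamma(A)$ and $X\in\Gamma(TM)$, and from now on let $\alpha=g(X,\cdot)$, so that $g^*(\alpha,\beta)=\langle\beta,X\rangle$ for every $\beta$. Since $Y_i$ is $t$-projectable and $\tilde a$ is $t$-related to zero, $[Y_i,\tilde a]$ is a section of $\Ker\md t$. We may thus define
\begin{equation}\label{connection}
\nabla_Xa:=I\Big(\sum_i\alpha_i\;\theta\big([Y_i,\tilde a]\big)\Big)\in\Gamma(A)\,.
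\end{equation}
This is $C^\infty(M)$-linear in $X$ and additive in $a$. By Eq.~\eqref{MC} we have $[Y_i,\widetilde{fa}]=(s^*f)\,[Y_i,\tilde a]+(\md f)_i\,\tilde a$, and therefore
\[
\nabla_X(fa)=f\,\nabla_Xa+g^*(\alpha,\md f)\,a=f\,\nabla_Xa+X(f)\,a\,.
\]
So $\nabla$ is a connection on $A$.

\emph{The Killing equation.} Write $v=\rho(a)$. As $\tilde a$ is $s$-related to $v$, we have $\cL_{\tilde a}s^*\alpha=s^*\cL_v\alpha$. The Leibniz rule and the last identity of \eqref{MC} give
\[
\tilde a(\alpha_i)
=(\cL_v\alpha)_i-\big\langle s^*\alpha,[Y_i,\tilde a]\big\rangle
=(\cL_v\alpha)_i-\big\langle\alpha\circ s,\ \rho\,\theta\big([Y_i,\tilde a]\big)\big\rangle\,.
\]
Multiply by $2\alpha_i$, sum over $i$, and apply $I$. By Eq.~\eqref{commute}, the left-hand side becomes $v\big(g^*(\alpha,\alpha)\big)$. On the right-hand side we find the integrals \eqref{metric} and \eqref{connection}. Thus
\[
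v\big(g(X,X)\big)=2\,\langle\cL_v\alpha,X\rangle-2\,g\big(\rho(\nabla_Xa),X\big)\,.
\]
Substituting $\langle\cL_v\alpha,X\rangle=v\big(g(X,X)\big)-g\big([v,X],X\big)$, we obtain Eq.~\eqref{Killing2}. $\square$

\begin{example}
For the action groupoid $M\times H$ of Sec.~\ref{sec:motivation}, take as the $Y_i$ the fields $(X_i,0)$ together with a basis of right-invariant vector fields on $H$. They all commute with $\tilde a$ when $a$ is a constant section of $A=M\times\mathrm{Lie}(H)$. Hence Eq.~\eqref{connection} gives the canonical flat connection, and Eq.~\eqref{Killing} says that $\mathrm{Lie}(H)$ acts by Killing vector fields of $g$.
\end{example}

\begin{rem}
Properness enters only through the cut-off function. We have not assumed that $M$ is compact, that $\rho$ has constant rank, or that the fibers of $s$ are connected. As in \cite{KS19}, no claim is made that $\nabla$ is a Cartan connection.
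\end{rem}

\section*{Appendix A: Cut-off functions}

We include a proof of the well-known fact used in Sec.~\ref{sec:integration}.

\begin{lemma}
Every proper Lie groupoid $\cG\rightrightarrows M$ has a cut-off function.
\end{lemma}

{\bf Proof.} For $S\subset M$ let $[S]=t(s^{-1}(S))$ be the union of the orbits meeting $S$. If $S$ is open, so is $[S]$, because $t$ is a submersion. If $S$ is compact, then $[S]$ is closed, because by properness it meets every compact $K$ in the compact set $t\big(s^{-1}(S)\cap t^{-1}(K)\big)$.

Exhaust $M$ by relatively compact open sets $U_n$ with $\overline U_n\subset U_{n+1}$ and $U_n=\emptyset$ for $n\leq0$. For $n\geq1$, the compact set $K_n=\overline U_n\setminus[U_{n-1}]$ is disjoint from the closed set $[\overline U_{n-2}]$. Choose a smooth function $c_n\geq0$ which is positive on $K_n$ and has compact support disjoint from $[\overline U_{n-2}]$. On the open set $[U_m]$ all $c_n$ with $n\geq m+2$ vanish. Hence $c=\sum_nc_n$ is smooth, and $[U_m]\cap\supp c$ lies in the compact set $L_m=\bigcup_{n\leq m+1}\supp c_n$.

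Given an orbit, let $n$ be the least index such that it meets $U_n$. Then it meets $K_n$, which proves (i). A compact set $K$ lies in some $U_m$, and then $s^{-1}(K)\cap t^{-1}(\supp c)$ is a closed subset of the compact set $s^{-1}(K)\cap t^{-1}(L_m)$. This proves (ii). $\square$

\end{document}
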